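\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\tot}{\mathsf{tot}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\shut}{\mathsf{shut}}
\newcommand{\open}{\mathsf{open}}
\allowdisplaybreaks

\title{Approximating Monopoly Revenue under Competition:\\ Many Items, Many Buyers, and Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several sellers hold identical stocks of $m$ items and compete for $n$ buyers, who arrive one at a time. Each seller may run any randomized sales protocol, and each buyer may deal with the sellers in any order. Can the seller who commits first earn a constant fraction of what she would earn with no competitors? Lucier and Saxena showed that she can when there are two sellers, one buyer, and one item with a regular value distribution.

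We show that she can for any number of items and any number of buyers whose valuations are XOS over independent items. For a single buyer, subadditivity over independent items suffices. The benchmark is the optimal Bayesian incentive compatible revenue of a monopolist, no regularity is needed, and the constant depends only on the number of sellers. The proof constructs a random two-part tariff that collects a constant share of everything the buyers spend, up to a small additive loss, whatever the other sellers do. For one item and one buyer, we also solve the duopoly in which protocols have several rounds that the buyer may interleave. There the leader can secure a $1/\e$ fraction of the monopoly revenue, and for every regular distribution this is exactly optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of approximately optimal mechanism design has a good answer for a monopolist. If her buyers have XOS valuations over independent items, then item prices and entry fees earn a constant fraction of the optimal revenue, however large the market is \cite{CZ17}. This answer is of little use once a second firm stocks the same goods, since that firm can copy the price list and take a cent off.

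Lucier and Saxena \cite{LS25} found a way out for a single item and a single buyer. Suppose that one seller, Alice, commits to a lottery that often leaves the buyer empty-handed. Her rival, Bob, may then prefer serving the unlucky buyer at a high price to undercutting her. For value distributions that are regular or have decreasing marginal revenue (DMR), this gives Alice a quarter of the monopoly revenue. Lucier and Saxena asked what happens with several items and combinatorial preferences, with several buyers, and with protocols that a buyer can leave and resume.

Their proof identifies Bob's best response, which turns out to be a posted price. With several items we cannot expect to do this. Bob's problem contains the monopolist's problem, which is intractable even for one additive buyer \cite{DDT14}. Nor does it help that Bob has a simple approximately optimal response. He need not use it, and the mechanism that he prefers might give away exactly what Alice is trying to sell. We therefore ask: does commitment still recover a constant fraction of the monopoly revenue in a combinatorial market?

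\paragraph{Model}
There are $k$ sellers, each with one copy of each of $m$ items. They commit to their mechanisms in turn, starting with Alice. Then $n$ buyers with independent valuations arrive one at a time. Each buyer deals with the sellers in whatever adaptive order he likes and values the union of what he receives. We compare Alice's revenue with $\Rev$, the optimal revenue of a monopolist who can run any Bayesian incentive compatible auction among all $n$ buyers at once. The model of \cite{LS25} is the case $k=2$ and $m=n=1$ with one-round protocols.

\paragraph{Results}
Our main result answers the question for the valuation classes in which Rubinstein and Weinberg \cite{RW15} and Cai and Zhao \cite{CZ17} obtain constant approximations for a monopolist. XOS valuations include additive, unit-demand and monotone submodular ones.

\begin{theorem}\label{thm:main-informal}
For every number of sellers $k$ there is a constant $\alpha_k>0$ with the following property. Suppose that the buyers are XOS over independent items, or that there is one buyer who is subadditive over independent items. Then Alice earns at least $\alpha_k\cdot\Rev$ at every Stackelberg equilibrium.
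\end{theorem}

The constant does not depend on the number of items, the number of buyers, or the distributions. The one that our proof gives is very small, and we have not tried to optimize it. The theorem holds under any tie-breaking by the buyers, with one-round or multi-round protocols, and even if the sellers optimize only approximately.

Alice's mechanism shows each buyer a random two-part tariff, that is, an entry fee together with item prices. Half of the time she refuses to sell at all. Its main property makes no assumption about the motives of her rivals.

\begin{lemma}[Key Lemma]\label{lem:key-informal}
For every $\epsilon>0$, Alice has a mechanism of this form such that, whatever mechanisms the other sellers use, the buyers' total expected spending is at most $\epsilon\cdot\Rev$ plus $O_{k,\epsilon}(1)$ times her revenue.
\end{lemma}

A rival can thus deprive Alice of revenue only by giving up nearly all of his own. He will not do so, because her refusals leave him a profitable market.

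The same tools protect the follower. Lucier and Saxena left open whether Bob has any guarantee when Alice uses her exactly optimal mechanism.

\begin{theorem}\label{thm:follower}
With two sellers and one buyer who is subadditive over independent items, Bob also earns a constant fraction of $\Rev$ at every Stackelberg equilibrium.
\end{theorem}

Finally, we return to one item, one buyer and two sellers. For one-round protocols, \cite{LS25} place the leader's worst-case share between $1/4$ and $1/\e$ under regularity. When the buyer may leave a protocol and resume it, the share can be determined exactly.

\begin{theorem}\label{thm:rounds-informal}
With multi-round protocols, Alice's Stackelberg revenue is at least $\Rev/\e$ for every value distribution that has a monopoly price. If the distribution is regular, DMR, or a point mass, it is exactly $\Rev/\e$.
\end{theorem}

An optimal protocol has two rounds: Alice quotes a random price for free and keeps the quote open. For a point mass, her optimal revenue in the one-round game is strictly below $\Rev/\e$ \cite{BGLS26}. So allowing several rounds strictly helps the leader.

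\paragraph{Proof Techniques}
Consider one buyer. Call the difference between his value for all the items and his utility in the market his \emph{cost}. It consists of his payments and the value that he fails to obtain. We relate both sides of the Key Lemma to this quantity.

First, we find a set of \emph{relevant types} such that the revenue of every mechanism is at most a constant times the expected cost of those types, plus an error (Lemma~\ref{lem:relevant}). The set depends on the distribution but not on the mechanism. This lets us treat the entire market as one unknown mechanism. A constant-factor error would be useless here, since Bob's whole revenue could hide inside it. We make the relative error $O(2^{-L})$ while describing the relevant types with only $L+1$ price lists.

Second, we show that Alice can collect a $1/O(L^2)$ share of each relevant type's cost (Lemma~\ref{lem:ladder}). She scales a random price list by a random power of two, which captures a share of what she adds to the buyer's utility when he visits her. The danger is that he visits her only after paying a rival, when she has little left to add. So with constant probability she waives these prices. A buyer who pays a rival first then risks paying for something he could have had for free.

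Third, with many buyers, Alice must keep early buyers from emptying her shelves. She adds a base price to each item, equal to a small multiple of its expected value to the relevant types who are still to come. If the later buyers lose much from missing stock, then the base prices have already earned her enough.

\subsection{Related Literature}

The closest works are \cite{LS25} and its sequel by Babaioff, Grofman, Lucier and Saxena \cite{BGLS26}. The sequel finds the leader's exact optimal mechanisms when each seller has one good and a single unit-demand buyer has publicly known, possibly different, values for the two. It also solves a variant in which the buyer must visit the leader first, where her share for equal values is $1/\e$. Babaioff, Cai and Lucier \cite{BCL24} study a multi-item leader who posts a deterministic menu to one additive buyer and faces single-item rivals. Under conditions on the distributions they approximate a truncated welfare benchmark, which can be far below $\Rev$. In the older literature on competing auctions, such as \cite{McA93}, each buyer selects one seller rather than combining purchases.

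For a monopolist, simple mechanisms are approximately optimal for a unit-demand buyer \cite{CHK07}, an additive buyer \cite{BILW14}, a subadditive buyer \cite{RW15}, and many buyers with matroid-constrained or XOS valuations \cite{CM16,CZ17}. The last two papers use sequential two-part tariffs. We do not invoke these theorems, but we borrow several ideas from the area. Splitting types into a core and a tail goes back to Li and Yao \cite{LY13}. Extracting a difference of utilities by scaling prices geometrically appears in \cite{BBM08,CTT19}. Our base prices adapt the supporting prices of Feldman, Gravin and Lucier \cite{FGL15}. Our tail estimate is a version of the stopping-time argument of Hoffmann-J{\o}rgensen \cite{HJ74}.

The price distribution in Theorem~\ref{thm:rounds-informal} is the equalizing one that \cite{LS25} use against a follower who is restricted to posted prices. Our contribution there is an implementation that works against an unrestricted follower, and an upper bound that extends theirs from point masses to all regular and DMR distributions. Commitment to a random price or bid, against rivals who also only name a price or bid, is studied in \cite{XL18,ACKRZ24}.

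\subsection{Roadmap}

Section~\ref{sec:prelim} sets up the market. Section~\ref{sec:stack} derives Theorem~\ref{thm:main-informal} from the Key Lemma, whose proof occupies Sections~\ref{sec:relevant} through~\ref{sec:complete}. Theorem~\ref{thm:follower} is proved in Section~\ref{sec:follower} and Theorem~\ref{thm:rounds-informal} in Section~\ref{sec:rounds}. Section~\ref{sec:conclusion} lists open problems.

\section{Model and Preliminaries}\label{sec:prelim}

Each of $k\ge2$ sellers owns one copy of every item in $[m]$ and has no value for it. Seller $1$ is Alice and seller $2$ is Bob. For a vector $P\in\mathbb{R}^m$ we write $P(S)=\sum_{j\in S}P(j)$. For an event $\mathcal{E}$ we write $\E[X;\mathcal{E}]=\E[X\cdot\mathbf{1}_{\mathcal{E}}]$.

\paragraph{Valuations.}
Following \cite{RW15}, a random valuation $v:2^{[m]}\to\mathbb{R}_{\ge0}$ is \emph{subadditive over independent items} if two conditions hold. First, there are independent random variables $t_1,\dots,t_m$ such that each $v(S)$ is a function of $(t_j)_{j\in S}$. Second, every realization is monotone and subadditive with $v(\emptyset)=0$. It is \emph{XOS over independent items} if every realization is also a maximum of finitely many non-negative additive functions.

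The buyers' valuations $v_1,\dots,v_n$ are independent and have publicly known distributions. Each is subadditive over independent items, and if $n\ge2$ each is XOS. Buyers are risk neutral. A buyer's utility is his value for the union of the bundles he receives, minus his payments.

\paragraph{Mechanisms.}
A \emph{protocol} is an interaction of finitely many rounds between one seller and one buyer. In each round the buyer sends a message. Using fresh private coins and the transcript so far, the protocol returns a signal, a bundle from the seller's stock, and a non-negative payment. The buyer may stop after any round or never start. A protocol does not observe this buyer's dealings with other sellers.

A seller's mechanism, or \emph{policy}, selects a protocol for each buyer as a function of what she has observed before he arrives. She observes her own past sales. It does not matter for our results whether she also observes her rivals' past sales.

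\paragraph{Timing.}
\begin{enumerate}
\item Sellers $1,\dots,k$ commit to policies in this order, each seeing the earlier commitments.
\item Buyers $1,\dots,n$ arrive in this order. Each sees his valuation and the $k$ protocols offered to him, plays their rounds in any adaptive order, and leaves before the next buyer arrives.
\end{enumerate}
As in \cite{LS25}, we consider only protocols against which buyers have optimal strategies. Ties are broken by an arbitrary fixed rule, and all maps are measurable. In Section~\ref{sec:stack}, the sellers may be confined to any such class that contains the one-round protocols with finitely many messages and outcomes.

\paragraph{Equilibrium.}
A \emph{Stackelberg equilibrium} is a subgame perfect equilibrium of the sellers' game. We prove our main result for a wider class of profiles. In an \emph{approximate Stackelberg equilibrium}, after every sequence of earlier commitments, the seller to move earns at least half of the supremum she could earn given the later sellers' strategies.

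\paragraph{Monopolist Revenue.}
$\Rev$ is the supremum revenue of a seller who has one copy of each item and no rivals, over all Bayesian incentive compatible and interim individually rational mechanisms with non-negative payments. We assume $0<\Rev<\infty$. A monopolist could simulate the whole market for any one buyer, so all revenues in our game are at most $n\cdot\Rev$. Approximate Stackelberg equilibria therefore exist, by backward induction.

\paragraph{Menus and Cost Functions.}
A \emph{menu} is a set of \emph{options}, each a distribution over bundles together with a non-negative expected payment. It always includes the option of getting and paying nothing. The strategies available to a buyer in any collection of protocols form a menu.

When we track a single item, an option is summarized by its payment $\pi$ and the probability $y$ of \emph{not} getting that item. We use Myerson's characterization \cite{Mye81} in the following form, proved in Appendix~\ref{app}.

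\begin{proposition}\label{prop:cost}
Given a menu and an item, define the \emph{cost function} $\chi(s)=\inf(\pi+ys)$ for $s\ge0$, where the infimum is over options. There is a random price $q\in[0,\infty]$ with $\chi(s)=\E[\min(s,q)]$ for all $s$. Any option that attains the infimum at $s$ satisfies
\[
y\ge\Pr[q>s]\qquad\text{and}\qquad \pi\le\E[q;\,q\le s].
\]
\end{proposition}
In particular, $\chi$ is non-decreasing, and $\chi(s)/s$ is non-increasing with values in $[0,1]$.

\section{The Stackelberg Setting}\label{sec:stack}

\begin{theorem}[Formal version of Theorem~\ref{thm:main-informal}]\label{thm:main}
For every $k\ge2$ there is $\alpha_k>0$ such that, in every market of Section~\ref{sec:prelim} with $k$ sellers, Alice earns at least $\alpha_k\cdot\Rev$ at every approximate Stackelberg equilibrium.
\end{theorem}

Call a policy \emph{half-shut} if each of its protocols tosses a fair coin and, on heads, sells nothing. Given the policies of all sellers, let $\tot$ be the sum of their expected revenues. The theorem rests on two lemmas. The policies in both use only finite one-round protocols.

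\begin{lemma}[Formal version of Lemma~\ref{lem:key-informal}]\label{lem:key}
For every $k$ and $\epsilon>0$ there is $C(k,\epsilon)<\infty$ such that every market with $k$ sellers has a half-shut policy with the following property. If a seller uses it, then for all policies of the other sellers her revenue $\rev$ satisfies
\[
\tot\le\epsilon\cdot\Rev+C(k,\epsilon)\cdot\rev.
\]
\end{lemma}

\begin{lemma}\label{lem:floor}
For every $k$ there is $\beta(k)>0$ such that every market with $k$ sellers has a policy that earns at least $\beta(k)\cdot\Rev$ whenever all the other sellers use half-shut policies.
\end{lemma}

We first show how the lemmas imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a_k=\beta(k)/2$ and $a_r=a_{r+1}/(4C(k,a_{r+1}/2))$ for $r<k$. We claim that if sellers $1,\dots,r-1$ have committed to half-shut policies, then seller $r$ earns at least $a_r\cdot\Rev$ in the continuation. The case $r=1$ is the theorem.

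For $r=k$ the claim follows from Lemma~\ref{lem:floor}. For $r<k$, suppose that seller $r$ deviates to the policy of Lemma~\ref{lem:key} with $\epsilon=a_{r+1}/2$. That policy is half-shut, so by induction seller $r+1$ then earns at least $a_{r+1}\cdot\Rev$. Hence $\tot\ge a_{r+1}\cdot\Rev$, and the lemma shows that the deviation earns at least $2a_r\cdot\Rev$. Her equilibrium choice earns at least half of this.
\end{proof}

For the rest of the section, $L\ge16$ is an integer parameter, and
\[
\delta=2^{10-L}\le\frac1{64},\qquad N=4(L+1)(3L+1).
\]
Errors will be proportional to $\delta$, and Alice will randomize over about $N/4$ offers. The proof works because $\delta N\to0$ as $L\to\infty$.

\subsection{Relevant Types}\label{sec:relevant}

We begin with one buyer and no competition. Let $u$ be subadditive over independent items and let $V=u([m])$. Given a realization of $u$, the \emph{cost} of an option with payment $\pi$ and random bundle $S$ is $\pi+V-\E_S[u(S)]$. Maximizing utility is the same as minimizing cost.

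\begin{lemma}\label{lem:relevant}
Suppose that $b=\sup_{s}s\Pr[V\ge s]$ is finite. Then there are a set $\R$ of \emph{relevant} realizations with $z=\E[V;\R]<\infty$, a function $\omega=\omega(u)\ge0$ with $\E[\omega;\R]\le\delta z$, and fixed monotone price lists $p_0,\dots,p_L:2^{[m]}\to\mathbb{R}_{\ge0}$ with $p_h(\emptyset)=0$, such that the following hold.
\begin{enumerate}
\item[(a)] For every $u\in\R$ there are an index $h$ and a bundle $T$ with
\[
u(S)\le p_h(S)+\omega\ \text{ for all }S,\qquad u([m]\setminus T)\le\omega,\qquad 2^{-3L}p_h(T)\le\omega.
\]
\item[(b)] Fix any menu. Suppose that the buyer picks an option with payment $\pi$ and cost $c$, where $c$ exceeds the infimum cost by at most $\xi$. All three quantities may depend on his type. Then
\[
\E[\pi]\le16\,\E[c;\R]+2\,\E[\xi]+\delta z.
\]
\end{enumerate}
\end{lemma}

Part (a) says that a relevant type gains almost nothing at the prices $p_h$, but gains almost his full value at the prices $2^{-3L}p_h$.

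\begin{proof}
If $b=0$ then $V=0$ almost surely, so $\pi\le\xi$ and we can take $\R=\emptyset$ and all prices zero. Assume $b>0$. Let $K=4^Lb$. Call $\{V<K\}$ the \emph{core} and $\{V\ge K\}$ the \emph{tail}.

\medskip\noindent\textbf{Step 1: One item carries the tail.}
Let $w=\min_j u([m]\setminus\{j\})$, and let $J$ be the least minimizing item. We claim that
\begin{equation}\label{eq:hj}
\Pr[w>2s]\le\Pr[V>s]^2\qquad\text{for all }s>0.
\end{equation}
If $w>2s$, then $V>s$, so there is a first index $r$ with $u(\{1,\dots,r\})>s$. By subadditivity,
\[
2s<u([m]\setminus\{r\})\le s+u(\{r+1,\dots,m\}).
\]
The event that $r$ is this first index depends only on $t_1,\dots,t_r$. The event $u(\{r+1,\dots,m\})>s$ is independent of it and has probability at most $\Pr[V>s]$. Summing over $r$ proves \eqref{eq:hj}. The tail has probability at most $4^{-L}$, so
\begin{equation}\label{eq:wtail}
\E[w;V\ge K]\le\int_0^\infty\min\Big(4^{-L},\frac{4b^2}{s^2}\Big)\,ds=4\cdot2^{-L}b.
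\end{equation}

\medskip\noindent\textbf{Step 2: The relevant set.}
For $\ell\ge0$ let $s_\ell=2^\ell K$. Partition the tail into cells
\[
\mathcal{C}_{j,\ell}=\{J=j,\ s_\ell\le V<2s_\ell\},
\]
and let $\mu_{j,\ell}=\E[V;\mathcal{C}_{j,\ell}]\le2b$ and $M_j=\sup_\ell\mu_{j,\ell}$. For $1\le h\le L$, let $\ell(j,h)$ be the least $\ell$ with $\mu_{j,\ell}>2^{-h}M_j$. If $M_j=0$, all cells of $j$ are null and we put $\ell(j,h)=0$.

Let $\R$ be the union of the core and all the cells $\mathcal{C}_{j,\ell(j,h)}$. There are finitely many of these, so $z<\infty$. The cells with $h=1$ show that $z\ge\E[V;V<K]+\frac12\sum_jM_j$. Also $\Pr[\mathcal{C}_{j,\ell}]\le M_j/s_\ell$, so for every $s>0$,
\[
s\Pr[V\ge s]\le\E[V;V<K]+\sum_jM_j\sum_{\ell:\,2s_\ell>s}\frac{s}{s_\ell}\le\E[V;V<K]+4\sum_jM_j.
\]
Together with \eqref{eq:wtail}, these bounds give
\begin{equation}\label{eq:small}
\sum_jM_j\le2z,\qquad b\le8z,\qquad\E[w;V\ge K]\le32\cdot2^{-L}z.
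\end{equation}

\medskip\noindent\textbf{Step 3: Part (a).}
Let $p_0(S)=K$ for $S\ne\emptyset$, and let $p_h(S)=\sum_{j\in S}2s_{\ell(j,h)}$ for $h\ge1$. On the core, take $h=0$, $T=[m]$ and $\omega=2^{-L}b$. On the cell $\mathcal{C}_{j,\ell(j,h)}$, take this $h$, $T=\{j\}$ and $\omega=w+2^{1-3L}V$. In the latter case $V<p_h(\{j\})\le2V$, and $u(S)\le w$ whenever $j\notin S$. So the three inequalities hold in both cases. By \eqref{eq:small}, $\E[\omega;\R]\le(8+32+1)2^{-L}z\le\delta z$.

\medskip\noindent\textbf{Step 4: Part (b).}
On the core we simply use $\pi\le c$. For the tail, fix an item $j$ with $M_j>0$ and drop it from the notation. Let $\chi$ be the cost function of the menu for item $j$, and let $\kappa_\ell=\chi(s_\ell)/s_\ell$.

Consider a type in $\mathcal{C}_{\ell}$. If $j\in S$ then $0\le V-u(S)\le w$, and if $j\notin S$ then $V-w\le V-u(S)\le V$. So the cost of any option $(\pi',y')$ is within $w$ of $\pi'+y'V$. The chosen option $(\pi,y)$ therefore satisfies
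\begin{equation}\label{eq:near}
\chi(V)\le\pi+yV\le c+w\le\chi(V)+2w+\xi.
\end{equation}
It also satisfies $\pi+2yV\ge\chi(2V)$. Writing $\pi=2(\pi+yV)-(\pi+2yV)$, we get
\begin{equation}\label{eq:pay}
\pi\le2\chi(V)-\chi(2V)+4w+2\xi\le2V(\kappa_\ell-\kappa_{\ell+2})+4w+2\xi.
\end{equation}

We now sum the first term over the cells. We have
\[
\mu_\ell\le2^{-L}M+\sum_{h=1}^L2^{-h}M\cdot\mathbf{1}[\ell\ge\ell(h)].
\]
This is clear if $\ell<\ell(L)$. Otherwise let $h$ be least with $\ell\ge\ell(h)$. Since $\ell(\cdot)$ is non-increasing, the right side equals $2^{1-h}M$, which is at least $\mu_\ell$ by the minimality of $h$.

The differences $\kappa_\ell-\kappa_{\ell+2}$ are non-negative, and their sum over $\ell\ge\ell'$ is at most $2\kappa_{\ell'}\le2$. With $I=\{\ell(1),\dots,\ell(L)\}$, it follows that
\[
2\sum_\ell\mu_\ell(\kappa_\ell-\kappa_{\ell+2})\le4\cdot2^{-L}M+4\sum_{h=1}^L2^{-h}M\kappa_{\ell(h)}\le4\cdot2^{-L}M+8\sum_{\ell\in I}\mu_\ell\kappa_\ell.
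\]
The last step holds because the numbers $2^{-h}M$ with $\ell(h)=\ell$ are distinct terms of a geometric sequence, each below $\mu_\ell$.

On $\mathcal{C}_\ell$, \eqref{eq:near} gives $V\kappa_\ell\le2\chi(V)\le2(c+w)$. Thus $\mu_\ell\kappa_\ell\le2\,\E[c+w;\mathcal{C}_\ell]$. The cells with $\ell\in I$ are relevant. Taking expectations in \eqref{eq:pay}, summing over $j$, and adding the core, we obtain
\[
\E[\pi]\le16\,\E[c;\R]+2\,\E[\xi]+20\,\E[w;V\ge K]+4\cdot2^{-L}\sum_jM_j.
\]
By \eqref{eq:small}, the last two terms sum to at most $648\cdot2^{-L}z\le\delta z$.
\end{proof}

\subsection{The Ladder Protocol}

We now let this buyer face competing sellers. Let $v$ be his valuation and let $P\in\mathbb{R}_{\ge0}^m$ be a fixed vector. His \emph{net valuation} is
\[
u(S)=\max_{S'\subseteq S}\big(v(S')-P(S')\big).
\]
It satisfies
\begin{equation}\label{eq:net}
u(S)\le v(S)\le u(S)+P(S).
\end{equation}
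The net valuation is monotone and depends only on $(t_j)_{j\in S}$. It is subadditive, as one sees by splitting a maximizing $S'$ into two disjoint parts. If $v=\max_a a(\cdot)$ is XOS, then so is $u(S)=\max_a\sum_{j\in S}\max(a(j)-P(j),0)$. Finally $b\le\Rev$, because a monopolist can post a price for the grand bundle. So Lemma~\ref{lem:relevant} applies to $u$ and provides $\R$, $\omega$ and $p_0,\dots,p_L$.

\begin{definition}
The \emph{ladder protocol} with stock $Y$ and base prices $P'\ge P$ draws one of the following offers when the buyer visits.
\begin{itemize}
\item With probability $1/2$ it is \emph{shut}, and nothing is for sale.
\item With probability $1/4$ it is \emph{open}, and each $S\subseteq Y$ costs $P'(S)$.
\item For each $0\le h\le L$ and $0\le d\le3L$, with probability $1/N$ it is on \emph{rung} $(h,d)$, and each $S\subseteq Y$ costs $P'(S)+2^{-d}p_h(S)$.
\end{itemize}
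The buyer sees the offer and immediately buys one bundle, possibly empty.
\end{definition}

This is a finite one-round protocol, in which the message names a bundle for each offer.\footnote{The mechanisms of \cite{LS25} return no signal. This makes no difference. A buyer who is not told the offer can sample it from its conditional distribution given his bundle and payment. So a strategy that is optimal without the signal is also optimal with it.}

\begin{lemma}\label{lem:ladder}
Suppose that a seller runs the ladder protocol, and that her rivals, if any, run arbitrary protocols. Fix a buyer type with $u\in\R$ and an optimal strategy for him. Let $\phi$ be his expected payment to her, and let $g=\max_{S\subseteq Y}(v(S)-P'(S))$.
\begin{enumerate}
\item[(a)] If $U^-$ is the supremum utility he can get from the rivals alone, then $g-U^-\le2N\phi+6\omega$.
\item[(b)] If under every strategy the rivals deliver nothing with probability at least $\rho$, then $\rho g\le2N\phi+6\omega$.
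\end{enumerate}
\end{lemma}

\begin{proof}
Not visiting the seller is the same as visiting last and buying nothing, so assume that the buyer visits. His strategy consists of his conduct before the visit and one \emph{plan} for each offer. A plan specifies, as a function of the history, what he buys from her and how he deals with the rivals afterwards.

Let $U$ be his expected utility. Let $U_\theta$ be his expected utility given the offer $\theta$, including everything that happened before the visit. Each offer has positive probability and its plan can be changed separately, so no change of plan can raise $U_\theta$. Put $\Delta=U_\open-U_\shut$.

\medskip\noindent\textbf{Step 1: The seller collects a share of $\Delta$.}
Take $h$ and $T$ from Lemma~\ref{lem:relevant}(a). Write $U_d$ for the utility on rung $(h,d)$, and $\phi_d$ for the expected surcharge $2^{-d}p_h(S)$ paid there. We make three comparisons. In each one, the buyer deals with the rivals exactly as in the plan that he is copying.

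When the protocol is shut, he can copy the plan of rung $(h,0)$ without buying its bundle $S$. By subadditivity he loses at most $v(S)-P'(S)-p_h(S)\le u(S)-p_h(S)\le\omega$. So $U_\shut\ge U_0-\omega$.

On rung $(h,d-1)$ he can copy the plan of rung $(h,d)$ and pay twice its surcharge. So $U_{d-1}\ge U_d-\phi_d$.

On rung $(h,3L)$ he can copy the open plan, buying $S\cap T$ in place of $S$. Dropping $S\setminus T$ loses at most $v(S\setminus T)-P'(S\setminus T)\le u([m]\setminus T)\le\omega$, and the surcharge is at most $\omega$. So $U_{3L}\ge U_\open-2\omega$.

Adding these inequalities, and recalling that each rung has probability $1/N$, gives
\begin{equation}\label{eq:delta}
\Delta\le\sum_{d=1}^{3L}\phi_d+3\omega\le N\phi+3\omega.
\end{equation}

\medskip\noindent\textbf{Step 2: $\Delta$ is large.}
Under the open offer he can copy the plan of any rung and pay no more. So every rung has utility at most $U_\open$, and
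\begin{equation}\label{eq:upper}
U\le U_\shut+\Delta/2.
\end{equation}
Let $\sigma$ be his conduct before the visit followed by the shut plan. It uses only the rivals and has utility $U_\shut\le U^-$.

For (a), he could visit the seller first, take utility $g$ and leave if the offer is open, and otherwise buy nothing and follow $\sigma$. Hence $U\ge\frac14g+\frac34U_\shut$. By \eqref{eq:upper}, $g-U_\shut\le2\Delta$.

For (b), he could follow $\sigma$ and visit the seller last, buying only if he has nothing and the offer is open. Hence $U\ge U_\shut+\rho g/4$. By \eqref{eq:upper}, $\rho g\le2\Delta$. Both parts now follow from \eqref{eq:delta}.
\end{proof}

\subsection{Base Prices for Many Buyers}

We define the base prices from the last buyer to the first. Suppose that the net valuation $u_i$ and the relevant set $\R_i$ of a buyer $i\ge2$ have been defined. Let $X_i$ be a random bundle, possibly correlated with $v_i$. Since $u_i$ is XOS, we can choose a vector $a_i\ge0$, as a function of $(v_i,X_i)$, that vanishes outside $X_i$ and satisfies
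\[
a_i(X_i)=u_i(X_i)\qquad\text{and}\qquad a_i(S)\le u_i(S)\ \text{ for all }S.
\]
Call $\E[a_i;\R_i]$ the \emph{weight vector} of $X_i$. Its coordinates sum to $\E[u_i(X_i);\R_i]$. This is our only use of the XOS property, and it is not needed for buyer $1$.

\begin{definition}\label{def:policy}
Let $\eta=\delta/k$. For $i=n,\dots,1$, define the following objects in order.
\begin{enumerate}
\item $P_i=\eta\sum_{i'>i}Q_{i'}$. In particular, $P_n=0$.
\item $u_i$ is the net valuation of $v_i$ with respect to $P_i$. The objects $V_i,\R_i,z_i,\omega_i$ and the price lists for buyer $i$ are those of Lemma~\ref{lem:relevant} for $u_i$.
\item If $i\ge2$, then $Q_i$ is the weight vector of the bundle $[m]$. Thus $Q_i([m])=z_i$.
\end{enumerate}
The \emph{ladder policy} offers buyer $i$ the ladder protocol with base prices $P_i$ and the seller's remaining stock. We write $Z=\sum_iz_i$.
\end{definition}

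The ladder policy is half-shut. The next lemma says that base prices of this form compensate the seller for the value of the stock that she has sold.

\begin{lemma}\label{lem:stock}
Let $X_1,\dots,X_n$ be random bundles, let $Q'_i$ be the weight vector of $X_i$ for $i\ge2$, and let $\lambda>0$. Suppose that a seller charges buyer $i$ at least $\lambda\sum_{i'>i}Q'_{i'}(S)$ for each bundle $S$, and that her stock $Y_i$ on his arrival is independent of $(v_i,X_i)$. Then her revenue $\rev$ satisfies
\[
\sum_i\E\big[u_i(X_i)-u_i(X_i\cap Y_i);\R_i\big]\le\rev/\lambda.
\]
\end{lemma}

\begin{proof}
The term for $i=1$ is zero, as $Y_1=[m]$. For $i\ge2$ we have $u_i(X_i)-u_i(X_i\cap Y_i)\le a_i([m]\setminus Y_i)$. By independence, the left side is at most
\[
\sum_{i\ge2}\E\big[Q'_i([m]\setminus Y_i)\big]=\sum_{i<n}\E\Big[\sum_{i'>i}Q'_{i'}(Y_i\setminus Y_{i+1})\Big]\le\rev/\lambda.\qedhere
\]
\end{proof}

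Next we extend Lemma~\ref{lem:relevant}(b) to many buyers. Consider any profile of $k$ policies. Let $S_i$ be the set of items that buyer $i$ obtains, and let $U_i$ be his expected utility given his type and the history before his arrival. Each item goes to at most $k$ buyers, and $P_i\le P_1$. Hence
\begin{equation}\label{eq:base}
\sum_i\E[P_i(S_i)]\le k\,P_1([m])\le\delta Z.
\end{equation}
Define
\[
\Lambda=\sum_i\E[V_i-U_i;\R_i].
\]

\begin{lemma}\label{lem:spend}
Every profile of policies satisfies $\tot\le16\Lambda+19\delta Z$. Moreover, $\Rev\le17Z$.
\end{lemma}

\begin{proof}
Condition on the history before buyer $i$, which is independent of his type. His strategies form a menu, from which he picks an option that is optimal for $v_i$. Let $\xi_i$ be the expectation of $P_i(S_i)$ under that option. By \eqref{eq:net}, the option has utility at least $U_i-\xi_i$ for the valuation $u_i$, while no option has utility above $U_i$ for $u_i$. So its cost for $u_i$ is at most $V_i-U_i+\xi_i$, and is within $\xi_i$ of the infimum.

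By Lemma~\ref{lem:relevant}(b), after averaging over histories, his expected payment is at most
\[
16\,\E[V_i-U_i;\R_i]+18\,\E[\xi_i]+\delta z_i.
\]
Summing over $i$ and using \eqref{eq:base} proves the first claim.

The same argument applies to any mechanism in the definition of $\Rev$. The menu of buyer $i$ now consists of the interim outcomes of his reports and the null option, $U_i$ is his interim utility, and \eqref{eq:base} still holds. As $U_i\ge0$, the revenue is at most $16Z+19\delta Z\le17Z$.
\end{proof}

\subsection{Completing the Proof of the Key Lemma}\label{sec:complete}

Suppose that a seller uses the ladder policy and earns $\rev$. For buyer $i$, the quantity $g$ in Lemma~\ref{lem:ladder} is $g_i=u_i(Y_i)$. Lemma~\ref{lem:stock} with $X_i=[m]$ and $\lambda=\eta$ gives
\begin{equation}\label{eq:stock}
\sum_i\E[g_i;\R_i]\ge Z-\rev/\eta.
\end{equation}
Let $C_0=2N+1/\eta$, which depends only on $k$ and $L$.

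\begin{proof}[Proof of Lemma~\ref{lem:floor}]
Half-shut rivals deliver nothing to a given buyer with probability at least $\rho=2^{1-k}$. Choose $L$ so that $6\delta\le\rho/2$, and use the ladder policy. By \eqref{eq:stock} and Lemma~\ref{lem:ladder}(b),
\[
\rho\,(Z-\rev/\eta)\le2N\rev+6\delta Z.
\]
Thus $C_0\,\rev\ge\rho Z/2\ge\rho\,\Rev/34$, by Lemma~\ref{lem:spend}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Use the ladder policy, with $L$ to be chosen below, and fix any policies for the rivals.

\medskip\noindent\textbf{Step 1: Bounding total spending.}
A buyer can always ignore our seller, so his utility is at least what he can get from the rivals alone. Lemma~\ref{lem:ladder}(a) therefore gives $\sum_i\E[g_i-U_i;\R_i]\le2N\rev+6\delta Z$. Adding \eqref{eq:stock},
\begin{equation}\label{eq:lambda}
\Lambda\le C_0\,\rev+6\delta Z.
\end{equation}
By Lemma~\ref{lem:spend},
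\begin{equation}\label{eq:tot}
\tot\le16C_0\,\rev+115\,\delta Z.
\end{equation}
This is not yet enough. The quantity $Z$ ignores the limited supply, so it can be much larger than $\Rev$. We show that this happens only if $\rev$ is large too.

\medskip\noindent\textbf{Step 2: Relevant types cannot receive too much value.}
Let $W=\sum_i\E[u_i(S_i);\R_i]\le Z$. We claim that
\begin{equation}\label{eq:W}
W\le4(k+N)\Rev+12\,\delta Z.
\end{equation}
Consider a separate experiment with a single seller. Independently for each $i$, draw a pair $(v_i,X_i)$ with the distribution that $(v_i,S_i)$ has in the market. Let $Q'_i$ be the weight vector of $X_i$, and let $\hat P_i=\frac1{2k}\sum_{i'>i}Q'_{i'}$. The seller offers buyer $i$ the ladder protocol with the same price lists as before, but with base prices $P_i+\hat P_i$. This is a feasible monopoly mechanism, so its revenue $r$ is at most $\Rev$.

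Let $\hat Y_i$ be her stock when buyer $i$ arrives, and let $\hat g_i$ be the corresponding quantity $g$. Buying the subset of $X_i\cap\hat Y_i$ that attains its net value shows that
\[
\hat g_i\ge u_i(X_i\cap\hat Y_i)-\hat P_i(X_i).
\]
As in \eqref{eq:base}, $\sum_i\E[\hat P_i(X_i)]\le k\hat P_1([m])\le W/2$. Now apply Lemma~\ref{lem:stock} with $\lambda=1/(2k)$, and Lemma~\ref{lem:ladder}(b) with $\rho=1$. We get
\[
W-2kr-W/2\le\sum_i\E[\hat g_i;\R_i]\le2Nr+6\delta Z,
\]
which implies \eqref{eq:W}.

\medskip\noindent\textbf{Step 3: Combining the bounds.}
Return to the market. Payments are non-negative, so \eqref{eq:net} and \eqref{eq:base} give
\[
Z-\Lambda=\sum_i\E[U_i;\R_i]\le\sum_i\E[v_i(S_i);\R_i]\le W+\delta Z.
\]
With \eqref{eq:lambda} and \eqref{eq:W}, this yields $Z\le C_0\,\rev+4(k+N)\Rev+19\delta Z$. Since $19\delta\le1/2$,
\[
Z\le2C_0\,\rev+8(k+N)\Rev.
\]
Substituting into \eqref{eq:tot},
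\[
\tot\le20\,C_0\,\rev+920\,\delta(k+N)\,\Rev.
\]
Finally, choose $L$ so that $920\,\delta(k+N)\le\epsilon$. This choice depends only on $k$ and $\epsilon$.
\end{proof}

\subsection{The Follower's Revenue}\label{sec:follower}

\begin{proof}[Proof of Theorem~\ref{thm:follower}]
Fix an exact or approximate Stackelberg equilibrium. With one buyer, the base prices are zero and $g=V=v([m])$. Let $U$ be the buyer's equilibrium utility. Theorem~\ref{thm:main} and Lemma~\ref{lem:spend} give
\[
\alpha_2\,\Rev\le\tot\le16\,\E[V-U;\R]+19\,\delta Z.
\]
Suppose that Bob deviates to the ladder protocol and earns $r$. Alice's protocol does not change, and the buyer's utility from it alone is at most $U$. Lemma~\ref{lem:ladder}(a) then gives $\E[V-U;\R]\le2Nr+6\delta Z$.

Applying Lemma~\ref{lem:ladder}(b) to a monopolist who runs the ladder protocol gives $Z\le2N\Rev+6\delta Z$, so $Z\le4N\Rev$. Altogether,
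\[
\alpha_2\,\Rev\le32Nr+460\,\delta N\,\Rev.
\]
Take $L$ to be an absolute constant with $460\,\delta N\le\alpha_2/2$. Then $r\ge\alpha_2\Rev/(64N)$, and Bob earns at least $r/2$ in equilibrium.
\end{proof}

\section{Multi-Round Protocols for a Single Item}\label{sec:rounds}

In this section $k=2$ and $m=n=1$, and multi-round protocols are allowed. Let $v$ be the buyer's value and let $\Gamma(s)=s\Pr[v\ge s]$, with $\Gamma(\infty)=0$. On $[0,\infty)$, this function is left-continuous and upper semicontinuous. As in \cite{LS25}, we assume that its maximum is attained. Let $\mathtt{v}$ be the least maximizer, and rescale so that $\Rev=\Gamma(\mathtt{v})=1$.

\begin{definition}
For $0\le\epsilon<1$, draw $G\ge1/\e$ with $\Pr[G>x]=(\e x)^{\epsilon-1}$ for $x\ge1/\e$. Let $p$ be the least price with $\Gamma(p)\ge G$, or $p=\infty$ if $G>1$. The \emph{standing quote} $A_\epsilon$ tells the buyer $p$ for free in its first round. In its second round he may buy the item for $p$.
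\end{definition}

\begin{theorem}[Formal version of Theorem~\ref{thm:rounds-informal}]\label{thm:rounds}\leavevmode
\begin{enumerate}
\item[(a)] For $0<\epsilon<1$, the protocol $A_\epsilon$ earns at least $(1-\epsilon)/\e$ against every best response of Bob.
\item[(b)] Suppose that the buyer accepts a posted price when indifferent. Then posting $\mathtt{v}$ is a best response to $A_\epsilon$ for every $0\le\epsilon<1$. For $\epsilon=0$, both sellers then earn $1/\e$.
\item[(c)] If $\Gamma$ is concave on $[0,\mathtt{v}]$, then no protocol for Alice earns more than $1/\e$ against a best response of Bob.
\end{enumerate}
\end{theorem}

The concavity condition holds for point masses and for regular and DMR distributions; see Appendix~\ref{app}.

\begin{proof}
\textbf{Step 1: Bob is a monopolist facing the value $\min(v,p)$.}
Let Alice use $A_\epsilon$. Fix any protocol for Bob, and let $\chi_B$ and $q$ be its cost function and random price from Proposition~\ref{prop:cost}. We take $q$ independent of $v$ and $p$.

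Fix $v$ and an optimal strategy, and regard $p$ as drawn in advance. Given $p$, the strategy selects an option $(\pi,y)$ from Bob's menu. Whenever Bob does not deliver, the buyer either pays $p$ or forgoes $v$. So his cost given $p$ is at least
\[
\pi+y\min(v,p)\ge\chi_B(\min(v,p)).
\]
By asking for the quote first, he can come arbitrarily close to the right side for every $p$. Hence both bounds are tight for almost every $p$. In particular, $(\pi,y)$ is optimal for the value $\min(v,p)$, and if $p<v$ he accepts the quote whenever Bob does not deliver. By Proposition~\ref{prop:cost}, the sellers' revenues satisfy
\begin{equation}\label{eq:quote}
\rev_B\le\E[q;\ q\le v,\ q\le p]\qquad\text{and}\qquad\rev_A\ge\E[p;\ p<v,\ p<q].
\end{equation}

\medskip\noindent\textbf{Step 2: Parts (a) and (b).}
If $G<\Gamma(q)$, then left-continuity gives $p<q$. So $q\le p$ implies $G\ge\Gamma(q)$, and \eqref{eq:quote} yields
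\[
\rev_B\le\E[\psi(\Gamma(q))],\qquad\text{where }\psi(x)=x\Pr[G\ge x]=\min(x,\ \e^{\epsilon-1}x^\epsilon).
\]
Thus $\rev_B\le\psi(1)$. Posting a price $s<\mathtt{v}$ earns at least $s\Pr[v\ge\mathtt{v}]\Pr[G>1]$, which tends to $\psi(1)$ as $s\uparrow\mathtt{v}$. Under the tie-breaking in (b), posting $\mathtt{v}$ attains $\psi(1)$.

If $\epsilon>0$, then $\psi$ is strictly increasing. So every best response has $\Gamma(q)=1$, and hence $q\ge\mathtt{v}$, almost surely.

When $G<1$, left-continuity gives $\Gamma(p)=G$ and $p<\mathtt{v}$. In particular, $p$ has no atom at a finite price. So if $q\ge\mathtt{v}$ almost surely, \eqref{eq:quote} gives
\[
\rev_A\ge\E[G;G<1]=\int_{1/\e}^1(1-\epsilon)(\e x)^{\epsilon-1}\,dx\ge(1-\epsilon)\int_{1/\e}^1\frac{dx}{\e x}=\frac{1-\epsilon}{\e}.
\]
This proves (a). If $\epsilon=0$ and Bob posts $\mathtt{v}$, then he earns $\psi(1)=1/\e$. Alice also earns exactly $1/\e$, since she never sells when $p>v$. This proves (b).

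\medskip\noindent\textbf{Step 3: Part (c).}
Fix any protocol for Alice, and a best response for Bob with revenue $R\in[0,1]$. Let $\chi_A$ and $q_A$ be the cost function and random price of her protocol alone. Let $\chi$ and $q$ now denote those of the whole market. The buyer can ignore Bob, so $\chi\le\chi_A$.

Suppose that Bob posts a price $s$ instead. A buyer with $v>s$ then chooses an option from Alice that is optimal for the value $s$, and buys from Bob if she does not deliver. By Proposition~\ref{prop:cost}, $R\ge s\Pr[v>s]\Pr[q_A>s]$. Therefore
\begin{equation}\label{eq:deter}
\Pr[q_A>s]\le\min(1,R/\Gamma(s))\qquad\text{for almost every }s\in(0,\mathtt{v}).
\end{equation}

Let $\bar\Gamma(x)=\Gamma(\min(x,\mathtt{v}))$, so that $\Gamma\le\bar\Gamma$. This function is concave and non-decreasing, satisfies $0\le\bar\Gamma(x)\le x$, and is constant beyond $\mathtt{v}$. Hence $\bar\Gamma(x)=\int\min(x,s)\,d\nu(s)$ for a finite non-negative measure $\nu$ on $(0,\mathtt{v}]$. By Proposition~\ref{prop:cost},
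\[
\rev_A+R\le\E[\Gamma(q)]\le\E[\bar\Gamma(q)]=\int\chi\,d\nu\le\int\chi_A\,d\nu=\E[\bar\Gamma(q_A)].
\]
By \eqref{eq:deter} and the substitution $x=\Gamma(s)$,
\[
\E[\bar\Gamma(q_A)]=\int_0^{\mathtt{v}}\Gamma'(s)\Pr[q_A>s]\,ds\le\int_0^1\min(1,R/x)\,dx=R+R\ln(1/R),
\]
where the last expression is read as $0$ if $R=0$. So $\rev_A\le R\ln(1/R)\le1/\e$.
\end{proof}

Step 3 uses only posted-price deviations by Bob. So the upper bound of $\Rev/\e$ also holds in the one-round model, for every regular or DMR distribution.

\section{Conclusions and Open Problems}\label{sec:conclusion}

Against a fixed number of rivals, commitment and randomization preserve a constant fraction of the monopoly revenue in markets with any number of items and buyers. The leader does not have to predict what her rivals will do. It is enough that she leaves them a profitable market and collects a share of whatever the buyers spend.

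The most immediate question is the size of the constant. For two sellers with multi-round protocols, is the leader's share still $1/\e$ when there are many items? The worst-case share for one item with one-round protocols is also not determined here, nor is the correct dependence on the number of sellers.

Three of our assumptions each enter at one point. Independence across items is used only for \eqref{eq:hj}, and we do not know what the leader can guarantee under arbitrary correlation. The XOS property is used only to define weight vectors, and replacing it might extend the theorem to many subadditive buyers. Sequential arrival ensures that each buyer faces a fixed menu. If the sellers ran concurrent auctions instead, a buyer's purchase from one seller could change the competition that he meets at another, and Lemma~\ref{lem:ladder} would need a new proof.

\begin{thebibliography}{ACKRZ24}

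\bibitem[ACKRZ24]{ACKRZ24} E.~R. Arunachaleswaran, N.~Collina, S.~Kannan, A.~Roth, and J.~Ziani. Algorithmic collusion without threats. arXiv:2409.03956, 2024.

\bibitem[BBM08]{BBM08} M.-F. Balcan, A.~Blum, and Y.~Mansour. Item pricing for revenue maximization. In \emph{EC}, 2008.

\bibitem[BCL24]{BCL24} M.~Babaioff, L.~Cai, and B.~Lucier. Bundling in oligopoly: Revenue maximization with single-item competitors. arXiv:2406.13835, 2024.

\bibitem[BGLS26]{BGLS26} M.~Babaioff, Y.~Grofman, B.~Lucier, and R.~R. Saxena. On competing sellers with substitutable goods. arXiv:2611.06595, 2026.

\bibitem[BILW14]{BILW14} M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. In \emph{FOCS}, 2014.

\bibitem[CHK07]{CHK07} S.~Chawla, J.~D. Hartline, and R.~Kleinberg. Algorithmic pricing via virtual valuations. In \emph{EC}, 2007.

\bibitem[CM16]{CM16} S.~Chawla and J.~B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. In \emph{EC}, 2016.

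\bibitem[CTT19]{CTT19} S.~Chawla, Y.~Teng, and C.~Tzamos. Buy-many mechanisms are not much better than item pricing. In \emph{EC}, 2019.

\bibitem[CZ17]{CZ17} Y.~Cai and M.~Zhao. Simple mechanisms for subadditive buyers via duality. In \emph{STOC}, 2017.

\bibitem[DDT14]{DDT14} C.~Daskalakis, A.~Deckelbaum, and C.~Tzamos. The complexity of optimal mechanism design. In \emph{SODA}, 2014.

\bibitem[FGL15]{FGL15} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem[HJ74]{HJ74} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Mathematica}, 52, 1974.

\bibitem[LS25]{LS25} B.~Lucier and R.~R. Saxena. Approximately optimal mechanism design for competing sellers. arXiv:2505.19453, 2025.

\bibitem[LY13]{LY13} X.~Li and A.~C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{Proceedings of the National Academy of Sciences}, 110, 2013.

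\bibitem[McA93]{McA93} R.~P. McAfee. Mechanism design by competing sellers. \emph{Econometrica}, 61, 1993.

\bibitem[Mye81]{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6, 1981.

\bibitem[RW15]{RW15} A.~Rubinstein and S.~M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. In \emph{EC}, 2015.

\bibitem[XL18]{XL18} Y.~Xu and K.~Ligett. Commitment in first-price auctions. \emph{Economic Theory}, 2018.

\end{thebibliography}

\appendix

\section{Missing Proofs: Single-Item Facts}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
As an infimum of non-decreasing affine functions, $\chi$ is concave and non-decreasing. Non-negative payments and the null option give $0\le\chi(s)\le s$. So the right derivative of $\chi$ is non-increasing, right-continuous, and takes values in $[0,1]$. Define $q$ by letting $\Pr[q>s]$ be this derivative. Integrating gives $\chi(s)=\E[\min(s,q)]$.

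If $(\pi,y)$ attains the infimum at $s$, then the line $x\mapsto\pi+yx$ lies above $\chi$ and touches it at $s$. Hence $y\ge\Pr[q>s]$, and $\pi=\chi(s)-ys\le\E[q;q\le s]$.
\end{proof}

\paragraph{Concavity of the revenue curve.}
For a point mass, $\Gamma(s)=s$ on $[0,\mathtt{v}]$. Now suppose that $v$ has distribution function $F$, density $f$, and virtual value $\varphi(s)=s-(1-F(s))/f(s)$. Then
\[
\Gamma'(s)=1-F(s)-sf(s)=-f(s)\varphi(s).
\]
DMR means that $f\varphi$ is non-decreasing, which makes $\Gamma$ concave.

Regularity means that $\varphi$ is non-decreasing. In that case $\varphi\le0$ on $[0,\mathtt{v})$, since otherwise a price below $\mathtt{v}$ would also maximize $\Gamma$. We use the same two cases as \cite{LS25}. Take $s<s'<\mathtt{v}$. If $f(s)\le f(s')$, the first expression for $\Gamma'$ shows that $\Gamma'(s)\ge\Gamma'(s')$. If $f(s)>f(s')$, the second one does. So $\Gamma$ is concave on $[0,\mathtt{v}]$.

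\end{document}
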